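\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{Fast advection and space-time white noise in $\R^2$:\\ the critical scale and renormalized SPDEs on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

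\begin{abstract}
We study a reaction-diffusion equation in the plane, advected by a Hamiltonian flow of amplitude $1/\e$ and driven by multiplicative space-time white noise mollified at scale $\delta$. Both parameters tend to zero, and the noise is not attenuated. For bounded Lipschitz coefficients of arbitrary size, we show that the critical scale is $\delta=\sqrt\e$. Above it, the solutions converge to the solution of an SPDE on the graph of the Hamiltonian, with the same coefficients and with space-time white noise. At the critical scale, for a non-degenerate noise coefficient, they converge in law to a different SPDE on the graph. Its coefficients are given by the stationary states of a nonlinear stochastic heat equation in a shear flow, and it contains a second, independent white noise. Below the critical scale the pointwise values diverge. For Hamiltonians with one well and strictly non-zero shear, the first result extends to the linear multiplicative stochastic heat equation.
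\end{abstract}

\section{Introduction}

Consider a substance that diffuses and reacts in the plane while it is carried by a steady incompressible flow with stream function $H$. If the flow is fast and the reaction has a random component, its density solves
\begin{equation}\label{spde}
\begin{cases}
\partial_t u_\e=\dfrac12\Delta u_\e+\dfrac1\e\nabla^\perp H\cdot\nabla u_\e+b(u_\e)+\sigma(u_\e)\,\partial_t\W_\delta,\\
u_\e(0,x)=\varphi(x),\qquad x\in\R^2 .
\end{cases}
\end{equation}
Here $\partial_t\W_\delta$ is a space-time white noise $\partial_t\W$, mollified in space at scale $\delta$, and the product is in the sense of It\^o. Our aim is to describe $u_\e$ when $\e$ and $\delta$ tend to zero together.

Let $\Gamma$ be the graph whose points are the connected components of the level sets of $H$, and let $\Pi:\R^2\to\Gamma$ be the projection. Freidlin and Wentzell \cite{FW} showed that the projection of a single particle converges to a diffusion on $\Gamma$, with generator $\bar L$. Cerrai and Freidlin \cite{CF} proved that, for a fixed noise with finite spectral measure, $u_\e$ converges to the solution of an SPDE on $\Gamma$. Cerrai and Xi \cite{CX} asked how rough the noise can be, and reached spectral densities in $L^p(\R^2)$, $p<\infty$. Both theorems assume that the period of the orbits has a non-vanishing derivative. As far as we know, later work on this limit, which deals with large deviations and numerical approximation \cite{CS,CKS,CLS}, also keeps the covariance of the noise fixed.

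White noise is the endpoint $p=\infty$, and there is a real obstruction at this endpoint. Dimension two is critical for the stochastic heat equation, and \eqref{spde} has no function-valued solution theory when $\delta=0$. Without advection, the known non-trivial limits as $\delta\to0$ are obtained by multiplying the noise by a factor of order $|\log\delta|^{-1/2}$; see \cite{BC98,CSZ} for linear $\sigma$ and \cite{DG} for nonlinear $\sigma$. On the other hand $\Gamma$ is one-dimensional, and white noise is the natural forcing on it.

We prove that fast advection can take the place of the attenuation. The outcome depends on
\[
\kappa=\lim_{\e\to0}\delta^2/\e\in[0,\infty].
\]
We assume that $b$ and $\sigma$ are bounded and Lipschitz, and that the derivative of the period is non-zero almost everywhere. The limit equation has the form
\begin{equation}\label{limit}
\partial_t\bar u=\bar L\bar u+\bar b(y,\bar u)+\bar\sigma_1(y,\bar u)\,\partial_t\bar\W+\bar\sigma_2(y,\bar u)\,\partial_t\bar\W',\qquad y\in\Gamma,
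\end{equation}
where $\partial_t\bar\W$ is the white noise on $\Gamma$ obtained by projecting $\partial_t\W$, and $\bar\W'$ is an independent copy of $\bar\W$. Our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item If $\kappa=\infty$, then $u_\e(t,x)\to\bar u(t,\Pi(x))$ in every $L^p(\Omega)$, for $t>0$ and almost every $x$. The coefficients are $\bar b=b$, $\bar\sigma_1=\sigma$ and $\bar\sigma_2=0$.
\item If $0<\kappa<\infty$ and $\inf\sigma>0$, then $u_\e$ has fluctuations of order one at scale $\delta$, and its spatial averages converge in law. The coefficients of \eqref{limit} are expectations in the stationary states of a \emph{cell problem}, the nonlinear stochastic heat equation in the flow linearized along an orbit. Unless $\sigma$ is constant, $\bar\sigma_2>0$.
\item If $\kappa=0$ and $\inf\sigma>0$, then $|u_\e(t,x)|\to\infty$ in probability. If moreover $b$ has limits at $\pm\infty$ and $\sigma$ has a limit at infinity, the spatial averages converge to the Gaussian solution of \eqref{limit} with constant coefficients.
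\end{itemize}
In particular, the condition $\delta\gg\sqrt\e$ for the classical averaging principle is sharp. No smallness of $b$, of $\sigma$ or of their Lipschitz constants is required.

The scale $\sqrt\e$ can be guessed as follows. A patch of particles released at one point has area of order $t$ up to time $\e$. It is then stretched by the shear and has area $t^2/\e$, until it wraps around its orbit at time $\e^{2/3}$. Afterwards its area is $\sqrt t$. The variance of $u_\e(t,x)$ is roughly the integral of the inverse area over times larger than $\delta^2$, which is of order $1+\log^+(\e/\delta^2)$.

The proof has three main ingredients. The first is a heat kernel estimate (Theorem \ref{shear}) which improves the bound $C/t$ of \cite{CX} by a power of $\e/t+\sqrt t$. It follows from a small ball estimate for martingales, of the type studied in \cite{GPZ,AZ}. Qualitative results on the enhancement of dissipation by flows go back to \cite{CKRZ,Z}.

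The second is a loss of memory estimate for the nonlinear stochastic heat equation (Lemma \ref{memory}). The shear makes the cell problem resemble the equation in dimension $d\ge3$, for which Gu and Li \cite{GL} obtained convergence to a stationary state, and an effective noise strength, when the noise is weak. We cannot argue perturbatively, since the shear degenerates at the extrema of $H$ and at the critical points of the period. We use instead the $L^1$ contraction of the equation (see \cite{FP}), in a quantitative form inspired by the coupling argument of Cox and Greven \cite{CG} for interacting diffusions. This leads to a local equilibrium statement, as in the theory of hydrodynamic limits \cite{KL}. For a different mechanism that creates a new white noise, see \cite{DGe}.

The third is the well-posedness of \eqref{limit} (Theorem \ref{wp}). This is not covered by the theory for uniformly elliptic operators on networks \cite{KS}. At an extremum of $H$ the heat kernel of $\bar L$ is of order $1/t$, so the equation is still critical there. We use the fact that these vertices are polar.

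Some cases are left open. If $0<\kappa<\infty$ and $\sigma$ is allowed to vanish, we prove that all limit points solve \eqref{limit}, but not that they coincide. We treat unbounded coefficients, such as $\sigma(u)=u$, only when $\kappa=\infty$, $H$ has a single well and the derivative of the period never vanishes (Theorem \ref{pam}).

Section 2 fixes the notation and collects some tools. Section 3 contains the estimates on the semigroups. In Section 4 we solve the equation on the graph and the cell problem. The main theorem is stated and proved in Section 5, and Section 6 deals with unbounded coefficients.

\section{Notations and preliminaries}

We fix a time horizon $T$, and $\e$ tends to zero along an arbitrary sequence. We write $\|\cdot\|_p$ and $\la\cdot,\cdot\ra$ for the norms and the pairing, both on $\R^2$ and on the graph. The constants $c,C>0$ never depend on $\e$ or $\delta$.

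\subsection{The Hamiltonian and its graph}

The first hypothesis is the one used in \cite{CF,CX}.

\begin{assumption}\label{A1}
$H\in C^4(\R^2)$ has bounded second derivatives and minimum $0$. Its critical points are finitely many and non-degenerate, with distinct critical values. For large $|x|$ we have $H(x)\ge c|x|^2$, $|\nabla H(x)|\ge c|x|$ and $\Delta H(x)\ge c$.
\end{assumption}

Let $V=\nabla^\perp H$ and let $\Phi_t$ be its flow. A point of $\Gamma$ is written $y=(z,k)$, where $z$ is the value of $H$ and $k$ labels the edge. Distances on $\Gamma$ are measured in $z$. Let $\Gamma^\circ$ be the union of the open edges. For $y\in\Gamma^\circ$ the set $\Pi^{-1}(y)$ is a periodic orbit, and we put
\[
T_k(z)=\oint_{\Pi^{-1}(y)}\frac{dl}{|\nabla H|},\qquad \alpha_k(z)=\oint_{\Pi^{-1}(y)}|\nabla H|\,dl .
\]
Thus $T_k(z)$ is the period, and $\nu(dy)=T_k(z)dz$ is the image of Lebesgue measure under $\Pi$. We write $f^\vee=f\circ\Pi$, and $u^\wedge(y)$ for the time average of $u$ along the orbit $\Pi^{-1}(y)$. The map $f\mapsto f^\vee$ is an isometry of $L^p(\nu)$ into $L^p(\R^2)$, and $\la f^\vee,u\ra=\la f,u^\wedge\ra$.

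A vertex is called \emph{extremal} if it corresponds to a local extremum of $H$. Let $\zeta(y)$ be the minimum of $1$ and the distance from $y$ to the extremal vertices. The behavior of $T_k$ and $\alpha_k$ at the ends of the edges (see \cite[Chapter 8]{FW} and \cite{CF}) gives
\begin{equation}\label{coef}
T_k\ge c\ \text{ and }\ \alpha_k\ge c\zeta\ \text{ on }\Gamma^\circ,\qquad \alpha_k\le C\zeta\ \text{ near the extremal vertices}.
\end{equation}

Define the open sets
\[
\Gamma_*=\{(z,k)\in\Gamma^\circ:\ T_k'(z)\ne0\},\qquad \OO=\Pi^{-1}(\Gamma_*).
\]

\begin{assumption}\label{A2}
$\nu(\Gamma\setminus\Gamma_*)=0$. Equivalently, $\OO$ has full Lebesgue measure.
\end{assumption}

This holds, for instance, for every real analytic $H$ with at least one saddle, because each $T_k$ is then analytic and unbounded. Above each open edge we use $C^3$ coordinates $(z,\theta)$, with $\theta\in\R/\mathbb Z$, such that $V\cdot\nabla\theta=\omega:=1/T_k(z)$. We regard $\omega$ also as a function of $x$. Then $V\cdot\nabla\omega=0$, and $\nabla\omega\neq0$ on $\OO$.

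\subsection{The averaged diffusion}

Let $dX_\e=\e^{-1}V(X_\e)dt+dB$, where $B$ is a planar Brownian motion. We use $\bP,\bE$ for such auxiliary diffusions and $\PP,\E$ for the noise. Let $S_\e(t)$ be the semigroup of $X_\e$, and let $G_\e(t,x)=G_\e(t,x,\cdot)$ be its transition density. Since $V$ is divergence free, $G_\e$ is doubly stochastic. Nash's estimate (see \cite[Theorem 3.3]{CX}) and the energy identity give
\begin{equation}\label{nash}
\|G_\e(t,x)\|_2^2\le\|G_\e(t,x)\|_\infty\le\frac Ct,\qquad \frac{d}{dt}\|G_\e(t,x)\|_2^2=-\|\nabla G_\e(t,x)\|_2^2 .
\end{equation}
Moreover
\begin{equation}\label{slow}
dH(X_\e)=\nabla H(X_\e)\cdot dB+\tfrac12\Delta H(X_\e)\,dt .
\end{equation}
In particular the densities $G_\e(t,x)$ are tight, uniformly in $\e$ and in bounded $(t,x)$.

By \cite[Theorems 8.2.1 and 8.2.2]{FW}, for every starting point $x$ the process $\Pi(X_\e)$ converges in law in $C([0,T];\Gamma)$ to a diffusion $\bar Y$ started at $\Pi(x)$. Its generator is $\bar Lf=(2T_k)^{-1}(\alpha_kf')'$ on the edges, with continuity and Kirchhoff conditions at the saddle vertices. Its semigroup $\bar S(t)$ is symmetric and strongly continuous in $L^2(\nu)$, with Dirichlet form
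\[
\mathcal E(f)=\frac12\sum_k\int\alpha_k|f'|^2dz ;
\]
see also \cite{BvR,CKS}. By \eqref{nash}, the law of $\bar Y(t)$ started at $y$ has a density $\bar G(t,y)\le C/t$ with respect to $\nu$.

\subsection{The noise and the mild solutions}

Let $\W$ be a cylindrical Wiener process on $L^2(\R^2)$, defined on $(\Omega,\F,(\F_t),\PP)$. The formula $\la\bar\W,f\ra=\la\W,f^\vee\ra$ defines a cylindrical Wiener process on $L^2(\nu)$. Fix an even function $\rho\in C_c^\infty(\R^2)$ with $\rho\ge0$ and $\int\rho=1$. Put $\rho_\delta=\delta^{-2}\rho(\cdot/\delta)$ and $\W_\delta=\rho_\delta*\W$.

\begin{assumption}\label{A3}
The functions $b$ and $\sigma$ are bounded and Lipschitz, with Lipschitz constant $\Lambda$, and $\varphi$ is bounded and Borel. Moreover $\delta=\delta(\e)\to0$ and $\kappa_\e:=\delta^2/\e\to\kappa\in[0,\infty]$.
\end{assumption}

Assumptions \ref{A1}--\ref{A3} are in force up to the end of Section 5. The mild solution of \eqref{spde} is the predictable random field with bounded second moments such that
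\begin{equation}\label{mild}
\begin{split}
u_\e(t,x)=\la G_\e(t,x),\varphi\ra&+\int_0^t\la G_\e(t-s,x),b(u_\e(s))\ra\,ds\\
&+\int_0^t\big\la\rho_\delta*[G_\e(t-s,x)\sigma(u_\e(s))],d\W(s)\big\ra .
\end{split}
\end{equation}
For a deterministic $g$ and a random field $f$, the inequalities of Minkowski and Young give
\begin{equation}\label{young}
\E\|\rho_\delta*(gf)\|_2^2\le\|\rho_\delta*|g|\|_2^2\,\sup_x\E f(x)^2,\qquad
\|\rho_\delta*g\|_2\le\min\{\|g\|_2,\ C\delta^{-1}\|g\|_1\}.
\end{equation}
Hence, for fixed $\e$ and $\delta$, Picard iteration gives a unique mild solution, even if $b$ and $\sigma$ are only Lipschitz.

\subsection{Two probabilistic tools}

The following barrier argument is classical. See \cite{GPZ,AZ} for finer results of this kind.

\begin{lem}\label{ball}
Let $M$ be a continuous martingale on $[0,h]$ with $M_0=0$. Suppose that $\beta\,dv\le d\la M\ra\le dv$, where $\beta\in(0,1]$ and $dv$ is a deterministic non-atomic measure of total mass $v>0$. Then, for $a\in\R$ and $\ell>0$,
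\[
\PP(|M_h-a|\le\ell)\le2\Big(\frac{\ell^2}{v}\Big)^{\beta/2}\exp\Big(-\frac{a^2}{2(\ell^2+v)}\Big).
\]
\end{lem}

\begin{proof}
The function $\phi(s,m)=s^{-\beta/2}e^{-m^2/2s}$ satisfies $\frac q2\partial_m^2\phi\le\partial_s\phi$ for all $q\in[\beta,1]$. Hence $\phi(\ell^2+\int_t^hdv,M_t-a)$ is a supermartingale. Its final value is at least $\ell^{-\beta}e^{-1/2}$ on the event considered.
\end{proof}

Next we record a Feynman--Kac formula with adapted coefficients (compare \cite{BC95}). Let $W$ be a cylindrical Wiener process on a Hilbert space. Let $\Xi$ be an independent continuous strong Markov process that runs backward in time, with $\Xi_t=\xi$ under $\bP_{t,\xi}$. Given an initial time $t_0$ and an open set $\mathcal D$, put $\tau=t_0\vee\sup\{s\le t:\Xi_s\notin\mathcal D\}$.

\begin{lem}\label{FK}
Let $c_1$ and $q$ be bounded predictable fields, with values in $\R$ and in the Hilbert space. Let $g$ be a predictable field with bounded second moments. On a bounded time interval, and for $\xi\in\mathcal D$, the equation
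\begin{equation}\label{lin}
w(t,\xi)=\bE_{t,\xi}g(\tau,\Xi_\tau)+\int_{t_0}^t\bE_{t,\xi}[(c_1w)(s,\Xi_s);s>\tau]\,ds+\int_{t_0}^t\big\la\bE_{t,\xi}[(wq)(s,\Xi_s);s>\tau],dW(s)\big\ra
\end{equation}
has exactly one solution with bounded second moments. It is $w(t,\xi)=\bE_{t,\xi}[g(\tau,\Xi_\tau)Z_{\tau,t}]$, where
\[
Z_{\tau,t}=\exp\Big(\int_\tau^t\la q(s,\Xi_s),dW(s)\ra+\int_\tau^t\big(c_1-\tfrac12\|q\|^2\big)(s,\Xi_s)\,ds\Big).
\]
In particular $\E|w(t,\xi)|\le e^{(t-t_0)\sup|c_1|}\,\bE_{t,\xi}\big[(\E|g|)(\tau,\Xi_\tau)\big]$.
\end{lem}

\begin{proof}
Uniqueness follows from Gronwall's lemma. For a frozen path $\Xi$, It\^o's formula gives
\[
Z_{\tau,t}=1+\int_\tau^tZ_{\tau,s}\big(c_1(s,\Xi_s)ds+\la q(s,\Xi_s),dW(s)\ra\big).
\]
Multiply by $g(\tau,\Xi_\tau)$, apply $\bE_{t,\xi}$, and use the stochastic Fubini theorem and the Markov property of $\Xi$ at time $s$.
\end{proof}

The difference $w=u-u'$ of two solutions of an equation such as \eqref{mild} solves \eqref{lin} in the whole plane. Here $q(s,\xi)=c_2(s,\xi)\rho_\delta(\xi-\cdot)$, and $c_1,c_2$ are the difference quotients of $b$ and $\sigma$ between $u$ and $u'$, so that $|c_i|\le\Lambda$. Suppose now that the two equations agree only on $\mathcal D$. If $G$ is the transition density and $G^{\mathcal D}$ is that of the killed process, the strong Markov property gives
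\begin{equation}\label{hunt}
G(t-s,\xi)=G^{\mathcal D}(t-s,\xi)+\bE_{t,\xi}[G(\tau-s,\Xi_\tau);\tau>s]
\end{equation}
for almost every $s$. Inserting this in the mild formula and using the stochastic Fubini theorem, we obtain \eqref{lin} on $\mathcal D$, with $g=w$.

\section{The semigroups $S_\e(t)$ and $\bar S(t)$}

We begin with the graph. Put $\mathsf k_{t,y}(s,\cdot)=1_{\{s<t\}}\bar G(t-s,y)$.

\begin{lem}\label{graph}
For $0<t\le T$ and $\zeta(y)>0$,
\begin{equation}\label{gbar}
\|\bar G(t,y)\|_2^2\le C\min\{t^{-1},(\zeta(y)t)^{-1/2}\},\qquad \int_0^T\|\bar G(t,y)\|_2^2\,dt\le C(1+|\log\zeta(y)|).
\end{equation}
On $(0,T]\times\Gamma^\circ$, the map $\bar G$ is continuous with values in $L^1(\nu)\cap L^2(\nu)$. On the same set, $\mathsf k$ is continuous with values in $L^1(ds\,d\nu)$ and locally H\"older continuous with values in $L^2(ds\,d\nu)$. Finally, for $y\in\Gamma^\circ$ and small $r$,
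\begin{equation}\label{polar}
\bP_y\Big(\min_{t\le T}\zeta(\bar Y(t))\le r\Big)\le\frac{C_y}{|\log r|}.
\end{equation}
\end{lem}

\begin{proof}
Each $y$ is an endpoint of a segment of fixed length, inside a closed edge, on which $\zeta\ge c\zeta(y)$. The Sobolev inequality on this segment and \eqref{coef} give
\begin{equation}\label{sob}
f(y)^2\le C\|f\|_2^2+C\zeta(y)^{-1/2}\|f\|_2\,\mathcal E(f)^{1/2}.
\end{equation}
Take $f=\bar S(t)g$, so that $f(y)=\la\bar G(t,y),g\ra$ and $\mathcal E(f)\le\|g\|_2^2/t$. Together with $\bar G\le C/t$, this proves \eqref{gbar}.

Let $y,y'$ lie in a compact part of an open edge. Then $|f(y)-f(y')|^2\le C|z-z'|\mathcal E(f)$. We also apply \eqref{sob} to $(\bar S(t+h)-\bar S(t))g$ and use the spectral theorem. The results are
\begin{align*}
\|\bar G(t,y)-\bar G(t,y')\|_2&\le C\min\{t^{-1/4},|z-z'|^{1/2}t^{-1/2}\},\\
\|\bar G(t+h,y)-\bar G(t,y)\|_2&\le C\min\{t^{-1/4},ht^{-5/4}\}.
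\end{align*}
These imply the statements in $L^2$. Those in $L^1$ follow by Scheff\'e's lemma.

Choose $\psi\ge0$, of class $C^2$ on $\Gamma^\circ$ and supported near the extremal vertices, which close to each of them is a primitive of $\pm1/\alpha_k$. Then $\bar L\psi$ is bounded, and $\psi\ge c|\log\zeta|$ near these vertices by \eqref{coef}. Dynkin's formula, stopped when $\zeta(\bar Y)=r$, gives \eqref{polar}.
\end{proof}

By \eqref{nash}, each dyadic interval of times contributes at most a constant to $\int\|G_\e(s,x)\|_2^2ds$. The next theorem shows that the shear makes these contributions summable from time $\e$ on.

\begin{thm}\label{shear}
For every compact $K\subset\OO$ there are $C>0$ and $\vartheta\in(0,1/2)$ such that, for all $\e>0$ and $0<h'<h\le T$,
\begin{equation}\label{shearest}
\sup_{x\in K}\int_{h'}^{h}\|G_\e(s,x)\|_2^2\,ds\le C\big[(\e/h')^\vartheta+h^\vartheta\big].
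\end{equation}
\end{thm}

\begin{proof}
We may assume that $K=\Pi^{-1}(J)$, where $J\subset\Gamma_*$ is a compact interval. Choose compact intervals $J_1,J_2\subset\Gamma_*$ with $J\subset\operatorname{int}J_1$ and $J_1\subset\operatorname{int}J_2$, and put $K_i=\Pi^{-1}(J_i)$. Let $\beta=\min_{K_2}|\nabla\omega|^2/\max_{K_2}|\nabla\omega|^2>0$. Fix $t\le T$ and put $\eta=\e/t+\sqrt t$. It suffices to show that
\begin{equation}\label{dyadic}
\int_t^{2t}\|G_\e(s,x)\|_2^2\,ds\le C(1\wedge\eta)^{\beta/4},\qquad x\in K,
\end{equation}
because a dyadic summation then gives \eqref{shearest} with $\vartheta=\beta/8$. By \eqref{nash} we may assume that $\eta$ is small.

\emph{Step 1.} We claim that, for $s\in[t,2t]$ and every square $Q$ of side at most $\sqrt t$,
\begin{equation}\label{square}
\bP_x(X_\e(s)\in Q)\le C\eta^{\beta/2}.
\end{equation}
Put $t_*=t\wedge\e^{2/3}$ and $\varsigma=t_*^{3/2}/\e\le1$. By \eqref{slow}, the probability of leaving $K_1$ from $K$, or $K_2$ from $K_1$, within time $2t$ is at most $Ct$. By the Markov property at time $s-t_*$, it is enough to bound $\bP_{x'}(X_\e(t_*)\in Q,\ \tau>t_*)$ for $x'\in K_1$, where $\tau$ is the exit time from $K_2$.

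Let $\Theta$ be a continuous lift of $\theta(X_\e)$ to $\R$. Up to time $\tau$,
\[
d\Theta=\e^{-1}\omega\,dr+\nabla\theta\cdot dB+\tfrac12\Delta\theta\,dr,\qquad d\omega=\nabla\omega\cdot dB+\tfrac12\Delta\omega\,dr .
\]
Hence, on $\{\tau>t_*\}$,
\[
\Theta(t_*)=\Theta(0)+\frac{t_*\omega(x')}{\e}+M_{t_*}+E,\qquad M_r=\frac1\e\int_0^r(t_*-r')\nabla\omega(X_\e(r'\wedge\tau))\cdot dB(r'),
\]
where $E1_{\{\tau>t_*\}}$ has $L^2$ norm at most $C(\sqrt{t_*}+t_*^2/\e)$. Considering separately the cases $t_*=t$ and $t_*=\e^{2/3}$, we find
\[
\sqrt t+\sqrt{t_*}+t_*^2/\e\le3\eta\varsigma .
\]
Thus $|E|\le\eta^{1/2}\varsigma$ outside an event of probability $C\eta$. Also, the values of $\theta$ on $Q\cap K_2$ lie in an arc of length $C\sqrt t\le\eta^{1/2}\varsigma$. It remains to bound the probability that $M_{t_*}$ is within $2\eta^{1/2}\varsigma$ of $a+\mathbb Z$, for a deterministic $a$. Lemma \ref{ball} applies with $v$ a constant multiple of $\varsigma^2$, and gives the bound
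\[
C\eta^{\beta/2}\sum_{n\in\mathbb Z}e^{-c(a+n)^2/\varsigma^2}\le C\eta^{\beta/2}.
\]
This proves \eqref{square}.

\emph{Step 2.} Tile the plane with squares $Q$ of side $\ell=\eta^{\beta/8}\sqrt t$. For the probability density $g=G_\e(s,x)$, the Poincar\'e inequality and \eqref{square} give
\[
\|g\|_2^2\le C\ell^2\|\nabla g\|_2^2+\ell^{-2}\sum_Q\Big(\int_Qg\Big)^2\le C\ell^2\|\nabla g\|_2^2+C\ell^{-2}\eta^{\beta/2}.
\]
By \eqref{nash}, $\int_t^{2t}\|\nabla g\|_2^2ds\le C/t$. Integration over $s\in[t,2t]$ yields \eqref{dyadic}.
\end{proof}

We also need strong convergence of the kernels at positive times. Weak convergence, for a fixed starting point and $\Gamma_*=\Gamma^\circ$, is proved in \cite{CF}. Step 2 below is the usual proof of velocity averaging \cite{GLPS}.

\begin{prop}\label{conv}
If $t_\e\to t>0$ and $\Pi(x_\e)\to y\in\Gamma^\circ$, then $G_\e(t_\e,x_\e)\to\bar G(t,y)^\vee$ in $L^1(\R^2)\cap L^2(\R^2)$.
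\end{prop}

\begin{proof}
Write $g_\e(s)=G_\e(s,x_\e)$ and $\bar g(s)=\bar G(s,y)^\vee$.

\emph{Step 1.} Let $f\in C_c(\Gamma)$ and $0<s<t$. By the Freidlin--Wentzell theorem, $S_\e(t_\e-s)f^\vee$ converges pointwise and boundedly to $(\bar S(t-s)f)^\vee$. The densities $g_\e(s)$ are bounded and tight. Hence
\[
\la g_\e(t_\e),f^\vee\ra=\bE_{x_\e}\big[\bar S(t-s)f(\Pi(X_\e(s)))\big]+o(1).
\]
Let $\e\to0$ and then $s\to0$, using \eqref{slow} and Lemma \ref{graph}. We obtain
\begin{equation}\label{zonal}
\la g_\e(t_\e)-\bar g(t),f^\vee\ra\to0 .
\end{equation}
By \eqref{nash} this extends to all $f\in L^2(\nu)$.

\emph{Step 2.} Let $n\ne0$ be an integer, and let $\psi$ be smooth and supported in a compact interval of $\Gamma_*$. Write $e_\psi=\psi(z)e^{2\pi in\theta}$. Fix $\chi\in C_c^\infty(0,\infty)$, and let $\hat g(\lambda)$ and $\hat g_1(\lambda)$ be the Fourier transforms in time of $\chi g_\e$ and $\chi'g_\e$. Put $m(z)=\e\lambda-2\pi n\omega(z)$. For every $C^2$ function $\psi_1$ supported in the same interval, the forward equation gives
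\[
i\int\hat g\,m\,e_{\psi_1}\,dx=\e\int\big(\hat g_1e_{\psi_1}+\tfrac12\hat g\,\Delta e_{\psi_1}\big)dx .
\]
Take $\psi_1=\psi m/(m^2+\eta^2)$, with $\eta\in(0,1)$. Uniformly in $\lambda$, we have $\|\psi_1\|_{C^2}\le C\eta^{-3}$. Since $|\omega'|\ge c$ on the interval, we also have $\|\psi-m\psi_1\|_2\le C\eta^{1/2}$. Therefore
\[
\Big|\int\hat g(\lambda)e_\psi\,dx\Big|\le C(\eta^{1/2}+\e\eta^{-3})\big(\|\hat g(\lambda)\|_2+\|\hat g_1(\lambda)\|_2\big).
\]
By Plancherel's theorem, $\int g_\e e_\psi\,dx\to0=\int\bar g\,e_\psi\,dx$ in $L^2_{loc}(0,\infty)$. By Assumption \ref{A2}, the functions $e_\psi$ and $f^\vee$ span a dense subspace of $L^2(\R^2)$. Hence $\la g_\e-\bar g,f\ra\to0$ in $L^2_{loc}(0,\infty)$ for every $f\in L^2(\R^2)$.

\emph{Step 3.} Consider a compact interval of positive times. By \eqref{nash} and the Poincar\'e inequality, $g_\e$ differs from its averages over squares of side $\ell$ by at most $C\ell$ in space-time $L^2$. By Step 2 each of these averages converges. Distant squares contribute little, since $g_\e$ is bounded and tight. So $g_\e\to\bar g$ in $L^2_{loc}((0,\infty);L^2(\R^2))$.

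Since $\|g_\e(s)\|_2$ decreases in $s$ and $\|\bar g(s)\|_2$ is continuous, it follows that $\limsup\|g_\e(t_\e)\|_2\le\|\bar g(t)\|_2$. Together with \eqref{zonal} for $f=\bar G(t,y)$, this gives convergence in $L^2$. Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\section{The SPDE on the graph and its coefficients}

\subsection{Existence and uniqueness}

Let $\mathcal B$ be a cylindrical Wiener process on $L^2(\nu)$. A mild solution on $\Gamma$, with coefficients $\mathsf b,\mathsf s:\Gamma\times\R\to\R$, is a predictable field such that, for $t\in(0,T]$ and $y\in\Gamma^\circ$,
\begin{equation}\label{gmild}
\bar u(t,y)=\la\bar G(t,y),\varphi^\wedge\ra+\int_0^t\la\bar G(t-s,y),\mathsf b(\cdot,\bar u(s))\ra ds+\int_0^t\la\bar G(t-s,y)\,\mathsf s(\cdot,\bar u(s)),d\mathcal B(s)\ra .
\end{equation}
Mild solutions of \eqref{limit} are defined in the same way, with two stochastic integrals.

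\begin{thm}\label{wp}
Let $\mathsf b$ and $\mathsf s$ be bounded, Borel, and uniformly Lipschitz in the second variable. Then \eqref{gmild} has a solution, which is unique up to modification. It is a measurable function of $\mathcal B$, and this function does not depend on the stochastic basis.
\end{thm}

\begin{proof}
For small $r$ let $\mathcal D=\{\zeta>r\}$, and let $\bar u_r$ solve \eqref{gmild} with both coefficients multiplied by $1_{\mathcal D}$. Since $\|\bar G(t,y)\|_2^2\le C_rt^{-1/2}$ on $\mathcal D$, Picard iteration constructs $\bar u_r$ on $\mathcal D$ as a function of $\mathcal B$. The equation then defines it on the rest of $\Gamma^\circ$.

Let $w=\bar u_{r'}-\bar u_r$ with $r'<r$, or $w=\bar u-\bar u_r$ with $\bar u$ any solution. We claim that
\begin{equation}\label{cut}
\E|w(t,y)|\le C_y|\log r|^{-1/2}.
\end{equation}
This proves the theorem. Indeed, $\bar u_r(t,y)$ then converges in $L^1(\Omega)$, the limit solves \eqref{gmild} by dominated convergence, and every solution equals this limit.

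By \eqref{hunt}, for $y\in\mathcal D$,
\[
w(t,y)=\bE_{t,y}w(\tau,\Xi_\tau)+\int_0^t\la\bar G^{\mathcal D}(t-s,y),c_1w\ra ds+\int_0^t\la c_2\,\bar G^{\mathcal D}(t-s,y)w,d\mathcal B\ra ,
\]
where $\Xi_s=\bar Y(t-s)$ and $c_1,c_2$ are predictable and bounded by the Lipschitz constants. The stochastic Fubini theorem applies here because of \eqref{gbar}.

Let $w_n$ solve the same equation with the last integrand replaced by $c_2\bar S(1/n)[\bar G^{\mathcal D}(t-s,y)w_n]$. This is \eqref{lin}, with $g=w$ and the bounded field $q(s,y)=c_2(s,\cdot)\bar G(1/n,y)$. Since $w(0)=0$, Lemma \ref{FK}, \eqref{gbar} and \eqref{polar} give
\[
\E|w_n(t,y)|\le C\,\bP_{t,y}(\tau>0)\sup_{s\le T,\ \zeta(y')=r}\E|w(s,y')|\le C_y\,|\log r|^{-1}|\log r|^{1/2}.
\]

It remains to show that $D_n=\E|w_n-w|^2$ tends to zero, for fixed $r$. As $\bar S(1/n)$ is a contraction, Gronwall's lemma with the kernel $C_r(t-s)^{-1/2}$ shows that $D_n$ is bounded on $[0,T]\times\mathcal D$, uniformly in $n$. Writing $\bar G^{\mathcal D}$ for $\bar G^{\mathcal D}(t-s,y)$, we also have
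\[
D_n(t,y)\le C\int_0^t\la\bar G^{\mathcal D}+(\bar G^{\mathcal D})^2,D_n(s)\ra ds+C\,\E\int_0^t\big\|(\bar S(1/n)-I)[\bar G^{\mathcal D}w(s)]\big\|_2^2ds .
\]
The last term tends to zero by dominated convergence. By Fatou's lemma, $\limsup_nD_n$ satisfies the same inequality without this term. It is bounded, so it vanishes.
\end{proof}

\subsection{The cell problem}

In this subsection $0<\kappa<\infty$ and $x\in\OO$. The constants may depend on $\kappa$ and on the orbit of $x$. We follow this orbit, with space unit $\delta$ and time unit $\delta^2$. For $r\le0$ and $\xi\in\R^2$, put
\begin{gather*}
\gamma_\e(r)=\Phi_{-\kappa_\e r}(x),\qquad A_\e(r,\xi)=\frac{\kappa_\e}{\delta}\big[V(\gamma_\e(r)+\delta\xi)-V(\gamma_\e(r))\big],\\
A_0(r,\xi)=\kappa\,DV(\Phi_{-\kappa r}(x))\,\xi .
\end{gather*}
For fixed $t>0$, the field
\begin{equation}\label{zoom}
\tilde u_\e(r,\xi)=u_\e(t+\delta^2r,\gamma_\e(r)+\delta\xi)
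\end{equation}
is a mild solution of
\begin{equation}\label{micro}
\partial_rU=\tfrac12\Delta U+A_\e\cdot\nabla U+\delta^2b(U)+\sigma(U)\,\rho*\partial_rW .
\end{equation}
Here $W$ is the cylindrical Wiener process obtained from $\W$ by the same change of variables. No factor appears in front of the noise, because the dimension is two. The \emph{cell problem} is the case $\e=\delta=0$:
\begin{equation}\label{cell}
\partial_rU=\tfrac12\Delta U+A_0\cdot\nabla U+\sigma(U)\,\rho*\partial_rW,\qquad r\le0 .
\end{equation}

For $\e\ge0$ and $s<r$, let $P^\e_{s,r}f(\xi)=\la g^\e_{s,r}(\xi),f\ra$ be the Markov propagator of $\partial_r=\frac12\Delta+A_\e\cdot\nabla$. The kernel $g^0$ is Gaussian, while for $\e>0$
\begin{equation}\label{rescaled}
g^\e_{s,r}(\xi)=\delta^2G_\e\big(\delta^2(r-s),\ \gamma_\e(r)+\delta\xi,\ \gamma_\e(s)+\delta\,\cdot\,\big).
\end{equation}

\begin{lem}\label{cellkernel}
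For fixed $s<r$, the second moment of $g^\e_{s,r}(\xi)$ is at most $C_{r-s}(1+|\xi|^2)$, and $g^\e_{s,r}(\xi)\to g^0_{s,r}(\xi)$ in $L^1$. Moreover, for all $r\le0$, $\xi\in\R^2$ and $R\ge0$,
\begin{equation}\label{tail}
\int_{-\infty}^{r-R}\|\rho*g^0_{s,r}(\xi)\|_2^2\,ds\le C(1+R)^{-\vartheta}.
\end{equation}
\end{lem}

\begin{proof}
We have $|A_\e(r,\xi)|\le C|\xi|$, which gives the moment bound, and $A_\e\to A_0$ pointwise. By Girsanov's theorem, the relative entropy of the diffusion with drift $A_0$ with respect to the one with drift $A_\e$ is $\frac12\bE\int|A_\e-A_0|^2$, computed along the former. It tends to zero, and Pinsker's inequality gives convergence in $L^1$.

For $1\le R<R'$, \eqref{rescaled} and Theorem \ref{shear}, applied in a compact neighborhood of the orbit, give
\[
\limsup_{\e\to0}\int_{r-R'}^{r-R}\|g^\e_{s,r}(\xi)\|_2^2\,ds\le CR^{-\vartheta}.
\]
Now \eqref{tail} follows from Fatou's lemma and the bound $\|\rho*g^0\|_2\le\|\rho\|_2$.
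\end{proof}

The next lemma says that two solutions whose spatial averages stay close become close pointwise, whatever the strength of the noise. Put
\[
c_R=\tfrac14\exp(-\Lambda^2\|\rho\|_2^2R),\qquad \mathsf e(N,R)=(1-c_R)^N+R^{-\vartheta/2}.
\]
We can make $\mathsf e(N,R)$ arbitrarily small by choosing first $R$ and then $N$.

\begin{lem}\label{memory}
Let $R\ge1$, $N\in\mathbb N$ and $r_j=-jR$. Let $\e\ge0$ be such that $e^{\delta^2\Lambda R}\le1+c_R$. Let $w$ be the difference of two mild solutions of \eqref{micro} on $[r_N,0]$, driven by the same noise and with bounded second moments. Then, at every point of $\R^2$,
\begin{equation}\label{mem}
\E|w(0)|\le(1-c_R)^NP^\e_{r_N,0}\,\E|w(r_N)|+2\max_{0\le j<N}P^\e_{r_j,0}\,\E\big|P^\e_{r_{j+1},r_j}w(r_{j+1})\big| .
\end{equation}
\end{lem}

\begin{proof}
Fix $j$ and $\xi$. Write $P=P^\e_{r_{j+1},r_j}$ and $f=w(r_{j+1})$, and let $\E'$ be the conditional expectation given the past up to time $r_{j+1}$. We show that
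\begin{equation}\label{step}
\E'|w(r_j,\xi)|\le(1-c_R)\,P|f|(\xi)+2c_R\,|Pf(\xi)| .
\end{equation}
Taking expectations, applying $P^\e_{r_j,0}$ and iterating then gives \eqref{mem}.

Apply Lemma \ref{FK} on $[r_{j+1},r_j]$, in the whole plane. Here $|c_1|\le\delta^2\Lambda$ and $\|q\|\le\Lambda\|\rho\|_2$. Let $Z$ be the exponential of that lemma with $c_1$ omitted, and put
\[
w_\pm=\bE_{r_j,\xi}[f^\pm(\Xi_{r_{j+1}})Z],\qquad p_\pm=Pf^\pm(\xi).
\]
For each path, $\E'Z=1$ and $\E'Z^{-1}\le\exp(\Lambda^2\|\rho\|_2^2R)=1/(4c_R)$. So $\E'w_\pm=p_\pm$.

Suppose that $p_+,p_->0$. Then $w_\pm/p_\pm$ is an average of $Z$ with respect to a probability measure on paths which is known at time $r_{j+1}$. By Jensen's inequality, $\E'[p_\pm/w_\pm]\le1/(4c_R)$. A second application of Jensen's inequality gives
\[
\E'[w_+\wedge w_-]\ge(p_+\wedge p_-)\,\E'\Big[\Big(\frac{p_+}{w_+}+\frac{p_-}{w_-}\Big)^{-1}\Big]\ge2c_R\,(p_+\wedge p_-)=c_R\big(P|f|-|Pf|\big)(\xi).
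\]
The resulting inequality is trivial if $p_+\wedge p_-=0$. Finally, the omitted factor differs from $1$ by at most $c_R$, so that
\[
|w(r_j,\xi)|\le|w_+-w_-|+c_R(w_++w_-)=(1+c_R)(w_++w_-)-2(w_+\wedge w_-).
\]
Applying $\E'$, we obtain \eqref{step}.
\end{proof}

For $a\in\R$ and $n>0$, let $U^n_{x,a}$ solve \eqref{cell} on $[-n,0]$, with $U^n_{x,a}(-n)\equiv a$. Put
\[
\mathcal V(x)=\int_{-\infty}^0\|\rho*g^0_{s,0}(0)\|_2^2\,ds\in(0,\infty).
\]

\begin{prop}\label{stat}
As $n\to\infty$, $U^n_{x,a}(r,\xi)$ converges in every $L^p(\Omega)$ to a solution $U_{x,a}(r,\xi)$ of \eqref{cell} with mean $a$. For all $a,a',\xi$,
\begin{equation}\label{statest}
\E|U_{x,a}(0,\xi)-U^{NR}_{x,a}(0,\xi)|\le C\,\mathsf e(N,R),\qquad \E|U_{x,a}(0,\xi)-U_{x,a'}(0,\xi)|\le|a-a'| .
\end{equation}
If $\inf\sigma>0$, the variance of $U_{x,a}(0,0)$ is at least $(\inf\sigma)^2\,\mathcal V(x)$.
\end{prop}

\begin{proof}
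Since $\sigma$ is bounded, the mild formula and \eqref{tail} give
\[
\E|P^0_{r-R,r}U^n_{x,a}(r-R)-a|^2\le C(1+R)^{-\vartheta},\qquad R\ge0,\quad r-R\ge-n .
\]
By Lemma \ref{memory}, $\E|U^m_{x,a}(0,\xi)-U^n_{x,a}(0,\xi)|\le C\mathsf e(N,R)$ whenever $m,n\ge NR$. The same holds at any time $r<0$, since a shift of time only moves $x$ along its orbit. All moments of $U^n_{x,a}-a$ are bounded, by \eqref{tail} and the Burkholder--Davis--Gundy inequality. This proves the convergence and the first estimate, and we can pass to the limit in the equation. The second estimate follows from Lemma \ref{FK}. The lower bound follows from the It\^o isometry, because $\rho\ge0$.
\end{proof}

The law of $U_{x,a}$ is invariant under translations in space and periodic in time. We call it the stationary state with mean $a$. For a function $\phi$ on $\R^2$, define
\begin{equation}\label{obs}
F_0(\phi)=b(\phi(0)),\qquad F_1(\phi)=\int\rho(\xi)\sigma(\phi(\xi))\,d\xi,\qquad F_2(\phi)=F_1(\phi)^2 ,
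\end{equation}
and let $\bar F_i(x,a)=\E F_i(U_{x,a}(0,\cdot))$. The effective coefficients are obtained by averaging along the orbits:
\begin{equation}\label{eff}
\bar b=\bar F_0^\wedge,\qquad\bar\sigma_1=\bar F_1^\wedge,\qquad\bar\sigma=(\bar F_2^\wedge)^{1/2},\qquad\bar\sigma_2=(\bar\sigma^2-\bar\sigma_1^2)^{1/2}.
\end{equation}
They are bounded Borel functions on $\Gamma_*\times\R$. By \eqref{statest}, $\bar b$, $\bar\sigma_1$ and $\bar\sigma^2$ are Lipschitz in $a$, uniformly in $y$. If $\inf\sigma>0$, then $\bar\sigma\ge\inf\sigma$, and so $\bar\sigma$ is uniformly Lipschitz as well.

\begin{prop}\label{newnoise}
If $\inf\sigma>0$ and $\sigma$ is not constant, then $\bar\sigma_2>0$ on $\Gamma_*\times\R$.
\end{prop}

\begin{proof}
Write $U=U_{x,a}$. As $\bar\sigma_2^2$ is at least the orbit average of the variance of $F_1(U(0))$, it suffices to show that $F_1(U(0))=m$ a.s. implies $\sigma\equiv m$.

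For $k\in L^2(\R^2)$, let $U^h$ be the solution that starts from $U(-h)$ at time $-h$ and is driven by $dW+h^{-1}k\,dr$. By the Cameron--Martin theorem, $F_1(U^h(0))=m$ a.s. Put $\Psi(u)=\int_0^udu'/\sigma(u')$ and
\[
Y(s,\xi)=\Psi^{-1}\big(\Psi(U(0,\xi))+s\,\rho*k(\xi)\big),\qquad\text{so that}\qquad\partial_sY=\sigma(Y)\,\rho*k .
\]
We claim that $U^h(0,\xi)\to Y(1,\xi)$ in $L^2(\Omega)$ as $h\to0$. For $s\in[0,1]$, consider the bounded function
\[
D(s)=\sup_{n}\,\limsup_{h\to0}\,\sup_{|\xi|\le n}\|U^h(-h+sh,\xi)-Y(s,\xi)\|_{L^2(\Omega)} .
\]
In the mild formula for $U^h$, the stochastic integral is $O(\sqrt h)$, and the kernels concentrate at $\xi$, locally uniformly. The fields $U$ and $Y$ are bounded and continuous in $L^2(\Omega)$, and $\rho*k$ is bounded and continuous. Hence $D(s)\le\Lambda\|\rho*k\|_\infty\int_0^sD$, so $D=0$, and the claim follows.

Therefore, almost surely,
\[
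\int\rho\,\sigma\big(\Psi^{-1}(\Psi(U(0))+l)\big)\,d\xi=m
\]
for all $l=\rho*k$, with $k$ in a countable dense subset of $L^2$. These functions $l$ are dense in $L^2$, since $\hat\rho$ is analytic and so non-zero almost everywhere. By continuity the identity holds for all $l\in L^2$. Taking $l=\Psi(a')-\Psi(U(0))$ on the support of $\rho$, we get $\sigma(a')=m$ for every $a'$.
\end{proof}

\begin{rem}
If $\sigma\equiv1$, then $U_{x,a}(0,0)$ is Gaussian with mean $a$ and variance $\mathcal V(x)$. Suppose also that $\rho$ and $H$ are radial, and let $\varpi(|x|)$ be the angular velocity. In rotating axes, $A_0$ becomes a linear shear of rate $\lambda=\kappa|x|\,|\varpi'(|x|)|$, and
\[
\mathcal V(x)=\frac1{4\pi^2}\int_0^\infty\!\!\int_{\R^2}|\hat\rho(k)|^2\exp\Big(-\int_0^r\big[k_1^2+(k_2+\lambda sk_1)^2\big]ds\Big)dk\,dr ,
\]
where $\hat\rho(0)=1$. For example, $b(u)=\sin u$ is replaced by $e^{-\mathcal V/2}\sin u$. In the variable $|x|$, the operator $\bar L$ does not depend on $\varpi$. The effective reaction rate does.
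\end{rem}

\section{Convergence of the mild solutions}

\begin{thm}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $u_\e$ be the mild solution of \eqref{spde}. Below, $t\in(0,T]$, $x\in\OO$, $f\in C_c(\R^2)$, and \eqref{limit} has initial condition $\varphi^\wedge$.
\begin{enumerate}
\item[(a)] Let $\kappa=\infty$. Let $\bar u$ solve \eqref{limit} with $\bar b=b$, $\bar\sigma_1=\sigma$ and $\bar\sigma_2=0$. Then, for every $p\in[1,\infty)$,
\[
\lim_{\e\to0}\E|u_\e(t,x)-\bar u(t,\Pi(x))|^p=0,\qquad\lim_{\e\to0}\E|\la u_\e(t)-\bar u(t)^\vee,f\ra|^2=0 .
\]
\item[(b)] Let $0<\kappa<\infty$ and $\inf\sigma>0$. Then \eqref{limit}, with the coefficients \eqref{eff}, has a mild solution on some stochastic basis, and the law of $(\bar u,\bar\W)$ is unique. Jointly for finitely many pairs $(t,f)$, and jointly with $\bar\W$,
\begin{equation}\label{law}
\la u_\e(t),f\ra\longrightarrow\la\bar u(t)^\vee,f\ra\qquad\text{in law}.
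\end{equation}
The value $u_\e(t,x)$ converges in law to $U_{x,a}(0,0)$ evaluated at $a=\bar u(t,\Pi(x))$, where the noise of the cell problem is independent of $\bar u$. This law is different from that of $\bar u(t,\Pi(x))$.

Without the condition $\inf\sigma>0$, every sequence has a subsequence along which \eqref{law} holds for some mild solution of the same equation.
\item[(c)] Let $\kappa=0$ and $\inf\sigma>0$. Then $|u_\e(t,x)|\to\infty$ in probability. Suppose in addition that $b(u)\to b_\pm$ as $u\to\pm\infty$ and that $\sigma(u)\to\sigma_\infty$ as $|u|\to\infty$. Then $\E|\la u_\e(t)-\bar u(t)^\vee,f\ra|^2\to0$, where $\bar u$ solves \eqref{limit} with $\bar b=(b_++b_-)/2$, $\bar\sigma_1=\sigma_\infty$ and $\bar\sigma_2=0$.
\end{enumerate}
\end{thm}

We treat the three cases together. When $\kappa=0$ we assume all the hypotheses in (c), except in Lemma \ref{blow}. We extend the definition of $\bar F_i$ by
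\[
(\bar F_0,\bar F_1,\bar F_2)(x,a)=\begin{cases}(b(a),\ \sigma(a),\ \sigma(a)^2),&\kappa=\infty,\\ (\frac12(b_++b_-),\ \sigma_\infty,\ \sigma_\infty^2),&\kappa=0,\end{cases}
\]
so that \eqref{eff} always gives the coefficients of the limit. For $g\in L^2(ds\,d\nu)$, put
\begin{equation}\label{Mg}
M_\e(g)=\int_0^T\big\la\rho_\delta*[g(s)^\vee\sigma(u_\e(s))],d\W(s)\big\ra,\qquad\text{so that}\qquad\|M_\e(g)\|_{L^p(\Omega)}\le C_p\|g\|_{L^2(ds\,d\nu)} .
\end{equation}
Replacing $G_\e$ by $\bar G^\vee$ in \eqref{mild}, we obtain a field on the graph,
\begin{equation}\label{coarse}
\bar u_\e(t,y)=\la\bar G(t,y),\varphi^\wedge\ra+\int_0^T\la\mathsf k_{t,y}(s)^\vee,b(u_\e(s))\ra\,ds+M_\e(\mathsf k_{t,y}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemmas \ref{cg}, \ref{blow} and \ref{loc}, which are proved below.

\emph{Step 1: reduction to $\bar u_\e$.} The functions $\int f(x)G_\e(s,x)dx$ and $\int f(x)\bar G(s,\Pi(x))^\vee dx$ have $L^p$ norm at most $\|f\|_p$, for $p=1,2$. By Proposition \ref{conv} and dominated convergence, their difference tends to zero in both norms, for each $s>0$. Comparing \eqref{mild} and \eqref{coarse}, we get
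\begin{equation}\label{weakclose}
\E|\la u_\e(t)-\bar u_\e(t)^\vee,f\ra|^2\to0 .
\end{equation}
By \eqref{gbar} and \eqref{Mg},
\begin{equation}\label{mom}
\|\bar u_\e(t,y)\|_{L^p(\Omega)}\le C_p(1+|\log\zeta(y)|)^{1/2}.
\end{equation}
So small neighborhoods of the vertices contribute little to $\la\bar u_\e(t)^\vee,f\ra$, uniformly in $\e$.

\emph{Step 2: tightness.} Give $C((0,T]\times\Gamma^\circ)$ the topology of locally uniform convergence. By Lemma \ref{graph}, the first two terms in \eqref{coarse} are bounded and equicontinuous. The third satisfies Kolmogorov's criterion, by the same lemma and \eqref{Mg}. Hence $\bar u_\e$ is tight in this space.

Let $(f_j)$ be an orthonormal basis of $L^2(\nu)$ contained in $C_c(\Gamma^\circ)$. Put $M_\e^j(t)=M_\e(1_{[0,t]}f_j)$ and $\bar\W^j=\la\bar\W,f_j\ra$. These martingales have uniformly Lipschitz brackets, so they are tight too. Let $(\bar u,(M^j),(\bar\W^j))$ be a limit in law of $(\bar u_\e,(M_\e^j),(\bar\W^j))$ along a subsequence.

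\emph{Step 3: averaging.} Write $F_i^\e(t,x)=F_i(u_\e(t,x+\delta\,\cdot))$. We claim that, for $g\in L^1(dt\,d\nu)$ and $i=0,1,2$,
\begin{equation}\label{avg}
\int_0^T\la g(t)^\vee,F_i^\e(t)\ra\,dt-\int_0^T\la g(t),\bar F_i^\wedge(\cdot,\bar u_\e(t))\ra\,dt\longrightarrow0\qquad\text{in }L^1(\Omega).
\end{equation}
Since $F_i$ is bounded, we may assume that $g$ is bounded, with compact support in $(0,T]\times\Gamma_*$. For small $h$, the variables
\[
\big\la g(t)^\vee,\ F_i^\e(t)-\E[F_i^\e(t)\,|\,\F_{t-h}]\big\ra
\]
are bounded, and they are orthogonal at times more than $h$ apart. So their integral in $t$ has second moment at most $Ch$. We may therefore replace $F_i^\e(t)$ by its conditional expectation. Now let $\e\to0$ and then $h\to0$. Lemma \ref{loc} and Fatou's lemma for bounded functions give \eqref{avg}.

\emph{Step 4: the limit equation.} Since $f_j^\vee\in C_c(\R^2)$, the difference $\rho_\delta*[f_j^\vee\sigma(u_\e)]-f_j^\vee F_1^\e$ tends to zero uniformly and is supported in a fixed compact set. Thus \eqref{avg} identifies the limits of the brackets. The second integral in \eqref{avg} is a bounded continuous functional of $\bar u_\e$, and all moments of the martingales are bounded. It follows that $M^j$ and $\bar\W^j$ are continuous martingales for the filtration generated by the limit, with
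\[
d\la M^i,M^j\ra=\la f_if_j,\bar\sigma^2(\cdot,\bar u)\ra dt,\quad d\la M^i,\bar\W^j\ra=\la f_if_j,\bar\sigma_1(\cdot,\bar u)\ra dt,\quad d\la\bar\W^i,\bar\W^j\ra=\la f_i,f_j\ra dt .
\]
So the $M^j$ define an orthogonal martingale measure $M$. The martingale measure $dM'=dM-\bar\sigma_1d\bar\W$ is orthogonal to $\bar\W$ and has intensity $\bar\sigma_2^2\,dt\,d\nu$. Add an independent cylindrical Wiener process $\mathcal B''$, and put
\[
d\bar\W'=1_{\{\bar\sigma_2>0\}}\,\bar\sigma_2^{-1}dM'+1_{\{\bar\sigma_2=0\}}\,d\mathcal B'' .
\]
By L\'evy's theorem, $\bar\W$ and $\bar\W'$ are independent cylindrical Wiener processes, and $dM=\bar\sigma_1d\bar\W+\bar\sigma_2d\bar\W'$.

We now pass to the limit in \eqref{coarse}. For the drift we use \eqref{avg} with $g=\mathsf k_{t,y}$. For the last term we approximate $\mathsf k_{t,y}$ in $L^2$ by linear combinations of the functions $1_{[0,s]}f_j$; the error is uniform in $\e$, by \eqref{Mg}. We conclude that $\bar u$ is a mild solution of \eqref{limit}. By Step 1, \eqref{law} holds along the subsequence.

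\emph{Step 5: conclusion.} In cases (a) and (c) we have $\bar\sigma_2=0$, and by Theorem \ref{wp} $\bar u$ is a fixed measurable function of $\bar\W$. So $(\bar u_\e,\bar\W)$ converges in law along the whole sequence. As $\bar\W$ does not depend on $\e$, approximating this function by continuous ones shows that $\bar u_\e(t,y)\to\bar u(t,y)$ in probability on the original space. The statements now follow from \eqref{weakclose}, \eqref{mom}, Lemma \ref{cg}(i) and Lemma \ref{blow}.

In case (b), with $\inf\sigma>0$, define
\[
d\mathcal B=\bar\sigma^{-1}(\bar\sigma_1d\bar\W+\bar\sigma_2d\bar\W'),\qquad d\mathcal B'=\bar\sigma^{-1}(\bar\sigma_2d\bar\W-\bar\sigma_1d\bar\W').
\]
These are independent cylindrical Wiener processes, and $\bar u$ solves \eqref{gmild} with the Lipschitz coefficients $\bar b$ and $\bar\sigma$. By Theorem \ref{wp} it is a fixed function of $\mathcal B$. Since $d\bar\W=\bar\sigma^{-1}(\bar\sigma_1d\mathcal B+\bar\sigma_2d\mathcal B')$, the law of $(\bar u,\bar\W)$ is unique, and the whole sequence converges. The limit law of $u_\e(t,x)$ is given by the last assertion of Lemma \ref{loc}. By Proposition \ref{stat}, its second moment exceeds that of $\bar u(t,\Pi(x))$ by at least $(\inf\sigma)^2\mathcal V(x)$.
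\end{proof}

\begin{lem}\label{cg}
Let $t_\e\to t>0$ and $\Pi(x_\e)\to y\in\Gamma_*$.
\begin{enumerate}
\item[(i)] If $\kappa=\infty$, then $u_\e(t_\e,x_\e)-\bar u_\e(t,y)\to0$ in every $L^p(\Omega)$, $p<\infty$.
\item[(ii)] If $0<\kappa<\infty$, there are $C$ and $\vartheta$, depending on $y$ and $\kappa$, such that for every $R\ge0$
\[
\limsup_{\e\to0}\E\big|S_\e(R\delta^2)u_\e(t_\e-R\delta^2)(x_\e)-\bar u_\e(t,y)\big|^2\le C(1+R)^{-\vartheta}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $R=0$ in case (i). The first term in each difference is given by \eqref{mild} at $(t_\e,x_\e)$, with the integrals stopped at time $t_\e-R\delta^2$. Fix a small $h>0$. By Proposition \ref{conv}, \eqref{nash} and \eqref{young}, the initial terms and the integrals over $[0,t-h]$ in \eqref{mild} and \eqref{coarse} differ by $o(1)$ in $L^p(\Omega)$. By \eqref{gbar}, the rest of \eqref{coarse} has $L^p(\Omega)$ norm at most $Ch^{1/4}$. For small $\e$, the rest of \eqref{mild} has norm at most
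\[
Ch+C\Big(\int_{R\delta^2}^{2h}\min\{\delta^{-2},\|G_\e(s,x_\e)\|_2^2\}\,ds\Big)^{1/2}.
\]
In case (i), we split the integral at $s=\delta\sqrt\e$. By Theorem \ref{shear} it is at most $C(\kappa_\e^{-1/2}+\kappa_\e^{-\vartheta/2}+h^\vartheta)$. In case (ii), we split it at $s=\delta^2$ if $R<1$, and obtain the bound $C((1+R)^{-\vartheta}+h^\vartheta)$. Let $\e\to0$ and then $h\to0$.
\end{proof}

\begin{lem}\label{blow}
Let $\kappa=0$ and $\inf\sigma>0$, and put $\beta=(\inf\sigma/\sup\sigma)^2$. For small $\e$, uniformly in $x\in\R^2$ and $t\in[\e,T]$,
\[
v_\e(t,x):=\int_0^t\|\rho_\delta*G_\e(s,x)\|_2^2\,ds\ge c\log\frac\e{\delta^2},\qquad\PP(|u_\e(t,x)|\le\ell)\le C_\ell\Big(\log\frac\e{\delta^2}\Big)^{-\beta/2}.
\]
\end{lem}

\begin{proof}
For $s\le\e$, Gronwall's lemma gives $|X_\e(s)-\Phi_{s/\e}(x)|\le C\sup_{s'\le s}|B(s')|$. Hence, for $\delta^2\le s\le\e$, the density $\rho_\delta*G_\e(s,x)$ has mass at least $1/2$ in a disc of radius $C\sqrt s$. Its squared $L^2$ norm is then at least $c/s$, which proves the first bound.

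The first two terms in \eqref{mild} are bounded. The third is the final value of a martingale. Since $\rho\ge0$, this martingale satisfies the hypothesis of Lemma \ref{ball} with $dv=(\sup\sigma)^2\|\rho_\delta*G_\e(t-s,x)\|_2^2ds$. This gives the second bound.
\end{proof}

\begin{lem}[Local equilibrium]\label{loc}
For $t\in(0,T]$, $x\in\OO$ and $F\in\{F_0,F_1,F_2\}$,
\[
\lim_{h\to0}\,\limsup_{\e\to0}\ \E\Big|\E\big[F(u_\e(t,x+\delta\,\cdot))\,\big|\,\F_{t-h}\big]-\bar F\big(x,\bar u_\e(t,\Pi(x))\big)\Big|=0 .
\]
If $0<\kappa<\infty$, the same holds for $F(\phi)=\psi(\phi(0))$ and $\bar F(x,a)=\E\psi(U_{x,a}(0,0))$, for any bounded Lipschitz $\psi$.
\end{lem}

\begin{proof}
Let $y=\Pi(x)$ and $a_\e=\E[\bar u_\e(t,y)|\F_{t-h}]$. By \eqref{gbar},
\begin{equation}\label{ae}
\|a_\e-\bar u_\e(t,y)\|_{L^2(\Omega)}\le Ch^{1/4}.
\end{equation}
As $\bar F$ is Lipschitz in $a$, we may replace $\bar u_\e(t,y)$ by $a_\e$ in the statement. Each $F$ satisfies
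\begin{equation}\label{Flip}
|F(\phi)-F(\phi')|\le C\int1\wedge|\phi-\phi'|\,d\pi ,
\end{equation}
where $\pi$ is either the Dirac mass at $0$ or $\rho\,d\xi$.

\emph{The case $\kappa=\infty$.} The result follows from \eqref{ae}, \eqref{Flip} and Lemma \ref{cg}(i), with $x_\e=x+\delta\xi$.

\emph{The case $0<\kappa<\infty$.} Fix $R\ge1$ and $N$, put $n=NR$, and take $\e$ so small that $n\delta^2<h$ and $e^{\delta^2\Lambda R}\le1+c_R$. On $[-n,0]$ we compare three fields, driven by the same noise $W$:
\begin{itemize}
\item the field $\tilde u_\e$ of \eqref{zoom};
\item the solution $U_\e$ of \eqref{micro} with $U_\e(-n)\equiv a_\e$;
\item the solution $U^n_{x,a_\e}$ of the cell problem.
\end{itemize}

We first compare $\tilde u_\e$ and $U_\e$. Note that
\[
P^\e_{r-R',r}\tilde u_\e(r-R')(\xi)=S_\e(R'\delta^2)u_\e(t_\e-R'\delta^2)(x_\e),\qquad t_\e=t+\delta^2r,\quad x_\e=\gamma_\e(r)+\delta\xi,
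\]
and that $\Pi(x_\e)\to y$. By Lemma \ref{cg}(ii) and \eqref{ae}, for each $\xi$ and $-n\le r-R'\le r\le0$,
\begin{equation}\label{both}
\limsup_{\e\to0}\E\big|P^\e_{r-R',r}\tilde u_\e(r-R')(\xi)-a_\e\big|\le C\big[(1+R')^{-\vartheta/2}+h^{1/4}\big].
\end{equation}
The same bound holds for $U_\e$, by its mild formula and Lemma \ref{cellkernel}. The constant does not depend on $\xi$, $r$, $R'$, $n$ or $h$.

We also have $\E|\tilde u_\e(r,\xi)|+\E|U_\e(r,\xi)|\le C_n(1+|\xi|)$. For $U_\e$ this is immediate. For $\tilde u_\e$ it follows from Theorem \ref{shear} and \eqref{young} if $\delta|\xi|\le c$, and from $\E|u_\e|\le C/\delta$ otherwise. This bound and Lemma \ref{cellkernel} allow us to take the upper limit under $P^\e_{r_j,0}$ in \eqref{mem}, with $w=\tilde u_\e-U_\e$. Using \eqref{both} with $R'=0$ and with $R'=R$, we get
\begin{equation}\label{first}
\limsup_{\e\to0}\E|\tilde u_\e(0,\xi)-U_\e(0,\xi)|\le C\big[\mathsf e(N,R)+h^{1/4}\big].
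\end{equation}

Next, the function $D_\e=\E|U_\e-U^n_{x,a_\e}|^2$ is bounded by $C_n$. Since $\|\rho*g\|_2\le\|\rho\|_2\|g\|_1$, it satisfies
\[
D_\e(r,\xi)\le C_n\delta^4+C\int_{-n}^r\|g^\e_{s,r}(\xi)-g^0_{s,r}(\xi)\|_1^2\,ds+C\int_{-n}^rP^0_{s,r}D_\e(s)(\xi)\,ds .
\]
By Lemma \ref{cellkernel} and the lemmas of Fatou and Gronwall, $D_\e\to0$ pointwise.

Finally, $a_\e$ is $\F_{t-h}$-measurable, while the increments of $W$ on $[-n,0]$ are independent of $\F_{t-h}$. By \eqref{statest}, which is uniform in $a$,
\[
\big|\E[F(U^n_{x,a_\e}(0))\,|\,\F_{t-h}]-\bar F(x,a_\e)\big|\le C\,\mathsf e(N,R).
\]
Together with \eqref{Flip} and \eqref{first}, this bounds the upper limit in the statement by $C[\mathsf e(N,R)+h^{1/4}]$. Let $N\to\infty$, then $R\to\infty$, and then $h\to0$.

\emph{The case $\kappa=0$.} By Lemma \ref{blow}, $\E|\sigma(u_\e(s,x'))-\sigma_\infty|^2\to0$, uniformly in $x'\in\R^2$ and $s\in[\e,T]$. This settles $F_1$ and $F_2$. The variable
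\[
\mathcal N_\e=v_\e(h,x)^{-1/2}\int_{t-h}^t\la\rho_\delta*G_\e(t-s,x),d\W(s)\ra
\]
is standard Gaussian and independent of $\F_{t-h}$. In \eqref{mild}, everything except the stochastic integral over $[t-h,t]$ is bounded in $L^2(\Omega)$, by \eqref{nash}. As $v_\e(h,x)\to\infty$, \eqref{young} gives $v_\e(h,x)^{-1/2}u_\e(t,x)-\sigma_\infty\mathcal N_\e\to0$ in $L^2(\Omega)$. Hence
\[
b(u_\e(t,x))-b_+1_{\{\mathcal N_\e>0\}}-b_-1_{\{\mathcal N_\e<0\}}\longrightarrow0\qquad\text{in }L^1(\Omega),
\]
and the statement for $F_0$ follows.
\end{proof}

\section{Unbounded coefficients in the case of one well}

We now drop the boundedness of $b$ and $\sigma$. Assume that $H$ satisfies Assumption \ref{A1} and has only one critical point, so that $\Gamma=[0,\infty)$. Assume also, as in \cite{CF,CX}, that $\Gamma_*=(0,\infty)$. For $J=(r,1/r)$, let $\bar u^r$ solve \eqref{gmild} with $\mathcal B=\bar\W$ and coefficients $1_Jb$ and $1_J\sigma$. By \eqref{gbar}, it is obtained by Picard iteration and has bounded second moments on $\bar J$. We define the solution on the whole graph by removing this cutoff.

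\begin{thm}\label{pam}
In this setting, let $b$ and $\sigma$ be Lipschitz, with $b(0)=\sigma(0)=0$. Let $\varphi$ be bounded, $\delta\to0$ and $\delta^2/\e\to\infty$. Then, for $t\in(0,T]$ and $y>0$, $\bar u^r(t,y)$ has a limit $\bar u(t,y)$ in $L^1(\Omega)$ as $r\to0$, and
\[
\lim_{\e\to0}\E|u_\e(t,x)-\bar u(t,\Pi(x))|=0,\qquad x\in\OO .
\]
\end{thm}

In particular, the theorem applies to $\sigma(u)=\lambda u$, for every fixed coupling constant $\lambda$.

\begin{proof}
Let $\mathcal D=\Pi^{-1}(J)$, let $K$ be its closure, and let $u_\e^r$ solve \eqref{mild} with coefficients $1_{\mathcal D}b$ and $1_{\mathcal D}\sigma$. Since $0$ is a solution of both equations, Lemma \ref{FK} bounds $\E|u_\e|$ and $\E|u_\e^r|$ by $e^{\Lambda T}\|\varphi\|_\infty$. Applying the same lemma on $\mathcal D$ to the difference, and then the Freidlin--Wentzell theorem, we get
\begin{equation}\label{rem}
\limsup_{\e\to0}\E|u_\e(t,x)-u^r_\e(t,x)|\le C\,\bP_{\Pi(x)}(\bar Y\text{ leaves }J\text{ by time }T).
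\end{equation}
The right-hand side tends to zero with $r$, by \eqref{polar}. It is therefore enough to prove that, for fixed $r$,
\[
D(t):=\limsup_{\e\to0}\,\sup_{x\in K}\E|u_\e^r(t,x)-\bar u^r(t,\Pi(x))|^2=0,\qquad t>0 .
\]
Indeed, \eqref{rem} then shows that $\bar u^r(t,y)$ is Cauchy in $L^1(\Omega)$ and that $u_\e$ has the same limit.

As in the proof of Lemma \ref{cg}(i),
\begin{equation}\label{small}
\limsup_{\e\to0}\,\sup_{x\in K}\int_0^h\|\rho_\delta*G_\e(s,x)\|_2^2\,ds\le Ch^\vartheta .
\end{equation}
By \eqref{young}, the finite quantity $m_\e=\sup_{t\le T,\,x\in K}e^{-\mu t}\E u_\e^r(t,x)^2$ satisfies
\[
m_\e\le C+Cm_\e\sup_{x\in K}\int_0^Te^{-\mu s}\big(1+\|\rho_\delta*G_\e(s,x)\|_2^2\big)ds .
\]
By \eqref{small} and \eqref{nash}, the factor multiplying $m_\e$ is below $1/2$ if $\mu$ is large and $\e$ is small. So the second moments of $u_\e^r$ are bounded on $K$, uniformly in small $\e$, and $D$ is bounded.

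Choose $x_\e\in K$ along which the upper limit $D(t)$ is attained, with $\Pi(x_\e)\to y$. By Lemma \ref{graph}, we may compare $u_\e^r(t,x_\e)$ with $\bar u^r(t,y)$. By \eqref{small} and \eqref{gbar}, the integrals over $[t-h,t]$ contribute at most $Ch^\vartheta$. For $s<t-h$, write $G=G_\e(t-s,x_\e)$, $\bar G=\bar G(t-s,y)^\vee$, $\Sigma_\e=1_{\mathcal D}\sigma(u_\e^r(s))$ and $\Sigma=1_{\mathcal D}\sigma(\bar u^r(s)^\vee)$. The difference of the stochastic integrands is
\[
\rho_\delta*[G(\Sigma_\e-\Sigma)]+\rho_\delta*[(G-\bar G)\Sigma]+\big(\rho_\delta*[\bar G\Sigma]-\bar G\Sigma\big).
\]
By Proposition \ref{conv}, the last two terms tend to zero in $L^2(\Omega\times\R^2)$, boundedly in $s$. The squared norm of the first has upper limit at most $\Lambda^2\|\bar G\|_2^2D(s)\le C(t-s)^{-1/2}D(s)$. The initial term and the drift are treated in the same way, using convergence in $L^1$. Letting $h\to0$, we obtain
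\[
D(t)\le C\int_0^t(t-s)^{-1/2}D(s)\,ds ,
\]
and so $D=0$.
\end{proof}

\end{document}
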